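\documentclass{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CR}{\mathit{CR}}
\newcommand{\mcr}{\mathit{mcr}}
\newcommand{\lca}{\operatorname{lca}}
\newcommand{\nxt}{\operatorname{next}}

\begin{document}

\begin{frontmatter}

\title{On the number of long closed repeats in words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed repeat is a pair of consecutive occurrences of a factor which can be
extended neither to the left nor to the right. We prove that for $1\le d\le n/3$
the maximum number of closed repeats of length at least~$d$ in a word of
length~$n$ is $\Theta\bigl(n\log n/\log(2+d/\log n)\bigr)$. This solves a
problem left open by Kosolobov. The bound is attained by binary words, and all
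these repeats can be computed in time of the same order.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Consider a word $w$ of length $|w|=n\ge 2$ with letters $w[1],\ldots,w[n]$. We
write $w[i..j]$ for its {\it factor} $w[i]\cdots w[j]$, and we say that a
word~$u$ {\it occurs} at position~$i$ if $u=w[i..i+|u|-1]$. We put
$w[0]=w[n+1]=\$$, where $\$$ is a new letter. A {\it closed repeat} in~$w$ is a
triple $r=(i,j,\ell)$ of positive integers with $i<j\le n-\ell+1$ such that
\begin{enumerate}
\item the word $u=w[i..i+\ell-1]$ occurs at~$j$ and at no position strictly
between $i$ and~$j$;
\item $w[i-1]\ne w[j-1]$ and $w[i+\ell]\ne w[j+\ell]$.
\end{enumerate}
We call $u$ the {\it copy} of~$r$ and $|r|=\ell$ the {\it length} of~$r$. The two
occurrences of the copy may overlap. The set of closed repeats in~$w$ is denoted
by $\CR(w)$, and the set of those of length at least~$d$ by $\CR_d(w)$. All
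logarithms are binary.

Closed repeats generalize {\it runs}, the maximal periodic factors of exponent at
least~2: a run $w[i..k]$ with minimal period~$p$ gives the closed repeat
$(i,i+p,k-i-p+1)$. Runs describe the squares of a word, whereas closed repeats
describe repeated factors at any distance, since any two consecutive occurrences
of a factor extend to a closed repeat. The notion is due to Badkobeh, De~Luca,
Fici and Puglisi~\cite{BDFP}, who studied the factors $w[i..j+\ell-1]$ under the
name of {\it maximal closed substrings}. We follow the terminology of
Kosolobov~\cite{Kos}, who applied closed repeats to several kinds of queries on
factors. Further queries are studied in~\cite{FMP}.

A word of length~$n$ has $O(n)$ runs~\cite{KK}, and in fact fewer
than~$n$~\cite{Runs}. It also has only $O(\alpha n)$ maximal $\alpha$-gapped
repeats~\cite{CKK,GIIKM}. For closed repeats the first upper bound was
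$O(n^{3/2})$, improved to $O(n\log n)$ in the extended version of~\cite{BDFP}.
It is shown in~\cite{Kos} that a random binary word has $\Omega(n\log n)$ closed
repeats in expectation. All closed repeats can be computed in $O(n\log n)$
time~\cite{BDFP,Kos}, and their online computation is considered
in~\cite{SUMNI}. Fischer and K\"oppl~\cite{FK} list all $k$ maximal closed
substrings in $O(n\sqrt{\log n}+k\log^{\varepsilon}n)$ time.

The closed repeats of a random word have length $O(\log n)$ with high
probability. So one can hope to get a smaller set by keeping only the long ones.
Let $\mcr(n,d)$ be the maximum of $|\CR_d(w)|$ over all words~$w$ of length~$n$.
The problem of estimating $\mcr(n,d)$ was raised in~\cite[Section~3]{Kos}. As
noted there, the word $0^k10^k$ has a closed repeat with the copy $0^{\ell}$ for
each $\ell\le k$, so $\mcr(n,d)=\Omega(n)$ even for $d=\lfloor n/3\rfloor$. For
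$\Omega(\log n)\le d\le\log^{O(1)}n$, the same paper constructs words with
$$
\Omega\left(n\log\log n+\frac{n\log^2 n}{d}\right)
$$
closed repeats of length at least~$d$ and leaves tight bounds open. To our
knowledge, no upper bound better than $O(n\log n)$ has been obtained. One
obstacle is that both inequalities of condition~2 have to be used. If either of
them is dropped, a word can have $\Omega(n\log n)$ such repeats of length at
least~$d$ for any $d\le n^{1-\Omega(1)}$~\cite{Kos}.

In this paper we solve the problem by proving that
$$
\mcr(n,d)=\Theta\left(\frac{n\log n}{\log(2+d/\log n)}\right)
\qquad\mbox{for } 1\le d\le n/3.
$$
The upper bound holds over every alphabet, and the lower bound holds over two
letters. In particular, for $d=\Theta(\log^c n)$ with a fixed $c>1$ the answer is
$\Theta(n\log n/\log\log n)$, so neither of the previous bounds is tight. For
$d\ge n^{\varepsilon}$ with a fixed $\varepsilon>0$ there are only $O(n)$ closed
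repeats of length at least~$d$. We derive the upper bound from a stronger
statement: the sum of $\log(2+|r|/\log n)$ over all closed repeats~$r$ is
$O(n\log n)$. We also show that over an integer alphabet $\CR_d(w)$ can be
computed in time $O(\mcr(n,d))$, which is optimal in the worst case.

\section{Auxiliary definitions and results}

Put $\Lambda=\log(n+1)$. We extend the sequence $w[0],\ldots,w[n]$ to all integer
positions with period $n+1$. For a word~$u$ let $N(u)$ be the number of positions
in $\{0,\ldots,n\}$ at which $u$ occurs in this extension. Then
\begin{equation}
\sum_a N(au)=N(u)=\sum_a N(ua),
\label{split}
\end{equation}
where $a$ ranges over all letters, including~$\$$. We abbreviate
$N(w[k..k+t-1])$ to $N(k,t)$. Note that $1\le N(k,t)\le n+1$.

Let $d$ be a positive integer. We call a position $k\in\{1,\ldots,n\}$ a
{\it $d$-anchor} if $N(k-1,d+1)\le N(k,d)/2$. The mismatch on the left of a
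closed repeat gives the following fact.

\begin{proposition}
If $(i,j,\ell)\in\CR_d(w)$, then $i$ or $j$ is a $d$-anchor.
\label{hit}
\end{proposition}

\begin{proof}
The same word $v$ of length~$d$ occurs at $i$ and~$j$, preceded by different
letters $a$ and~$b$. By~(\ref{split}) we have $N(av)+N(bv)\le N(v)$, so one of
the two summands is at most $N(v)/2$.
\end{proof}

The next lemma is similar in spirit to the $O(n\log n)$ bound on the sum of
irreducible LCP values~\cite{KMP}. Its proof uses the standard monotonicity of
conditional entropy in a stationary sequence (see~\cite[Chapter~4]{CT}).

\begin{lemma}
The number of $d$-anchors is at most $(n+1)\Lambda/d$.
\label{few}
\end{lemma}

\begin{proof}
Choose $k$ uniformly from $\{0,\ldots,n\}$ and put $X_s=w[k-1+s]$. The random
sequence $(X_s)$ is stationary. Consider the conditional entropies
$$
H_t=H(X_0\mid X_1,\ldots,X_t)=
\frac{1}{n+1}\sum_{k=0}^{n}\log\frac{N(k,t)}{N(k-1,t+1)}.
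$$
Conditioning does not increase entropy, so $H_0\ge H_1\ge\cdots\ge H_d$. By the
chain rule and stationarity, $H_0+\cdots+H_d=H(X_0,\ldots,X_d)\le\Lambda$. Hence
$H_d\le\Lambda/d$. All terms of the sum for~$H_d$ are nonnegative, and the term
of a $d$-anchor is at least~1. So there are at most $(n+1)H_d$ such anchors.
\end{proof}

We will count repeats by the total weight of the points they cover, each point
being covered a bounded number of times. This technique was used for runs by
Kolpakov~\cite{Kol}, with weights depending only on the period. Our weights
depend on the word. They refine the count of light edges of the suffix tree
in~\cite[Theorem~1]{Kos}.

A {\it point} is a pair $(k,t)$ with $k,t\in\{1,\ldots,n\}$. Its {\it weight} is
$$
\rho(k,t)=\log\frac{N(k,t)}{N(k,t+1)}\ge 0.
$$
For a fixed~$k$ the sum of the weights telescopes, so
\begin{equation}
\sum_{t=1}^{n}\rho(k,t)\le\Lambda.
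\label{column}
\end{equation}
A closed repeat $r=(i,j,\ell)$ {\it covers} the two points $(i,\ell)$ and
$(j,\ell)$. We denote the larger of their weights by $\mu(r)$.

\begin{proposition}
Every point is covered by at most two closed repeats.
\label{twice}
\end{proposition}

\begin{proof}
A closed repeat covering $(k,t)$ consists of the occurrence of $w[k..k+t-1]$
at~$k$ and either the next or the previous occurrence of this word.
\end{proof}

The mismatch on the right of a closed repeat implies that one of its points can
have a very small weight only if the other has a large weight.

\begin{proposition}
For any closed repeat~$r$ we have $\mu(r)\ge 1$, and both points covered by~$r$
have weight at least $2^{-\mu(r)}$.
\label{balance}
\end{proposition}

\begin{proof}
The two occurrences of the copy~$u$ are followed by different letters $a$
and~$b$. So, by~(\ref{split}), the weights $\rho'$ and $\rho''$ of the two points
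satisfy
$$
2^{-\rho'}+2^{-\rho''}=\frac{N(ua)+N(ub)}{N(u)}\le 1.
$$
This gives $\mu(r)\ge 1$. It also gives $2^{-\rho'}\le 1-2^{-\mu(r)}$, whence
$\rho'\ge-\log(1-2^{-\mu(r)})\ge 2^{-\mu(r)}$. The same holds for~$\rho''$.
\end{proof}

\section{Words with many long closed repeats}

It is observed in the proof of~\cite[Theorem~3]{Kos} that $h$ shrinking suffixes
of a word, followed by $h$ growing prefixes of it, can produce $h^2$ closed
repeats. We construct a table in which an arrangement of this kind appears for
quadratically many intervals of columns simultaneously. The table is generated by
the Pascal matrix. The equidistribution property of this matrix, proved in the
first part of Lemma~\ref{pascal}, is well known. It underlies the low-discrepancy
constructions of Faure~\cite{Fau} and Levin~\cite{Lev}; see also~\cite{BC}.

Fix integers $h\ge 2$ and $m\ge 1$, and {\it shifts}
$\gamma_0,\ldots,\gamma_{2m-1}\in\{0,\ldots,h-1\}$. The table has rows
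$x=0,\ldots,h^{2m}-1$ and columns $c=0,\ldots,2m-1$. Let
$x=\sum_{k=0}^{2m-1}x_kh^k$ be the expansion of~$x$ in base~$h$. The entry in
row~$x$ and column~$c$ is
$$
F_x(c)=\left(\gamma_c+\sum_{k=0}^{2m-1}x_k\binom{c}{k}\right)\bmod h,
$$
regarded as an integer from $\{0,\ldots,h-1\}$. We call a pair of columns $(a,b)$
{\it admissible} if $a<m\le b$ and $b-a$ is odd. The number of admissible pairs
is $\lceil m^2/2\rceil$. Two rows are {\it $(a,b)$-equivalent} if their entries
agree in all columns strictly between $a$ and~$b$. This relation does not depend
on the shifts.

\begin{lemma}
For any admissible pair $(a,b)$ the rows can be partitioned, independently of the
shifts, into $h^{2m-1}$ sequences $x(0)<x(1)<\cdots<x(h-1)$ with the following
properties:
\begin{enumerate}
\item the rows of the sequence are $(a,b)$-equivalent, and no other row between
$x(0)$ and $x(h-1)$ is $(a,b)$-equivalent to them;
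\item $F_{x(t)}(c)\equiv F_{x(0)}(c)+t\pmod h$ for $c\in\{a,b\}$ and $0\le t<h$.
\end{enumerate}
\label{pascal}
\end{lemma}

\begin{proof}
Let $q=b-a-1$ be the number of columns between $a$ and~$b$. This number is even.
Suppose that two rows $x$ and $x'$ have the same digits at all indices greater
than~$e$, and put $G=F_{x'}-F_x$. The $e$-th finite difference of $\binom{c}{k}$
with respect to~$c$ equals~0 for $k<e$ and~1 for $k=e$. Therefore
\begin{equation}
\sum_{s=0}^{e}(-1)^{e-s}\binom{e}{s}G(c+s)\equiv x'_e-x_e\pmod h
\label{diff}
\end{equation}
whenever $0\le c\le c+e<2m$.

Let $x\ne x'$ be equivalent rows, and let $e$ be the greatest index at which their
digits differ. If $e<q$, then the left side of~(\ref{diff}) vanishes for $c=a+1$,
which contradicts $x_e\ne x'_e$. So the $h^q$ rows with a given value of
$\lfloor x/h^q\rfloor$ are pairwise inequivalent. Since $q$ columns can be filled
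in only $h^q$ ways, every equivalence class has exactly one member among these
rows.

Now divide the rows into intervals according to the value of
$\lfloor x/h^{q+1}\rfloor$. By the previous paragraph, an equivalence class meets
such an interval in exactly $h$ rows $x(0)<\cdots<x(h-1)$, and the digit of
$x(t)$ at index~$q$ is~$t$. These intersections form a partition with property~1.
Apply~(\ref{diff}) to $x=x(0)$, $x'=x(t)$ and $e=q$. The function~$G$ vanishes on
the columns $a+1,\ldots,b-1$. So $c=a$ gives $(-1)^qG(a)\equiv t$, and $c=a+1$
gives $G(b)\equiv t$. As $q$ is even, property~2 follows.
\end{proof}

We call these sequences {\it $(a,b)$-series}. By property~2, for each series there
are unique $\alpha,\beta\in\{0,\ldots,h-1\}$, called its {\it phases}, such that
\begin{equation}
F_{x(t)}(a)=(t-\alpha)\bmod h,\qquad F_{x(t)}(b)=(t-\beta)\bmod h
\label{phase}
\end{equation}
for all~$t$.

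We turn the table into a binary word. An entry~$v$ is encoded by the {\it block}
$B(v)=0^{h-v}\,1\,0^{v+1}$ of length $h+2$. A row~$x$ is encoded by the
{\it row word}
$$
W_x=B(F_x(0))\cdots B(F_x(m-1))\;1^{mh}\;B(F_x(m))\cdots B(F_x(2m-1)).
$$
Let $W=W_0W_1\cdots W_{h^{2m}-1}$. Then
\begin{equation}
|W|=m(3h+4)h^{2m}\le 5mh^{2m+1}.
\label{length}
\end{equation}
Every block begins and ends with~0 and contains a single~1. As $mh\ge 2$, the word
$1^{mh}$ occurs in~$W$ only in the middle of the row words. We call a closed
repeat of~$W$ {\it aligned} if its copy contains $1^{mh}$ and each of its two
occurrences lies in a row word together with both neighbouring letters. An
aligned repeat has length at least~$mh$, and it remains a closed repeat in any
word containing~$W$ as a factor.

\begin{lemma}
Let $x(0),\ldots,x(h-1)$ be an $(a,b)$-series with phases $\alpha,\beta$, and let
\begin{equation}
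0\le t<\alpha\le\beta\le t'\le h-1.
\label{quad}
\end{equation}
Then $W$ has an aligned closed repeat whose occurrences lie in $W_{x(t)}$ and
$W_{x(t')}$, begin in the block of column~$a$, and end in the block of column~$b$.
\label{cross}
\end{lemma}

\begin{proof}
Let $y$ be the part of $W_{x(s)}$ strictly between the blocks of columns $a$
and~$b$. It does not depend on~$s$, and it contains $1^{mh}$. By~(\ref{phase}),
in $W_{x(s)}$ this part is immediately preceded by $10^{L(s)}$ and followed by
$0^{R(s)}1$, where
$$
L(s)=1+\bigl((s-\alpha)\bmod h\bigr),\qquad R(s)=h-\bigl((s-\beta)\bmod h\bigr).
$$
From~(\ref{quad}) we get
$$
L(t)-L(t')=R(t')-R(t)=h-(t'-t)>0.
$$
So the word $u=0^{L(t')}\,y\,0^{R(t)}$ occurs in both row words. In $W_{x(t)}$ it
is preceded by~0 and followed by~1. In $W_{x(t')}$ it is preceded by~1 and
followed by~0.

Suppose that $u$ has an occurrence between these two. Since $u$ contains
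$1^{mh}$, this occurrence lies at the same offset in a row word~$W_x$ with
$x(t)<x<x(t')$. The row~$x$ is then $(a,b)$-equivalent to $x(t)$, so by
Lemma~\ref{pascal} we have $x=x(s)$ for some $t<s<t'$. Moreover, $L(s)\ge L(t')$
and $R(s)\ge R(t)$. However, if $s<\beta$, then $R(s)=\beta-s<\beta-t=R(t)$. If
$s\ge\beta$, then $s\ge\alpha$ and $L(s)=1+s-\alpha<1+t'-\alpha=L(t')$. In both
cases we have a contradiction.
\end{proof}

\begin{corollary}
For any $h\ge 2$ and $m\ge 1$ the shifts can be chosen so that $W$ has at least
$m|W|/240$ aligned closed repeats.
\label{dense}
\end{corollary}

\begin{proof}
Choose the shifts independently and uniformly. The phases of a fixed
$(a,b)$-series are congruent to $-\gamma_a$ and $-\gamma_b$ up to additive
constants, so the pair $(\alpha,\beta)$ is uniform on $\{0,\ldots,h-1\}^2$. The
number of quadruples $(t,\alpha,\beta,t')$ satisfying~(\ref{quad}) is
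$\binom{h+2}{4}\ge h^4/24$. Hence Lemma~\ref{cross} gives on average at least
$h^2/24$ repeats for this series. Each such repeat determines its two rows and the
columns $a,b$, so no repeat is obtained twice. Thus the expected number of aligned
repeats is at least
$$
\frac{m^2}{2}\cdot h^{2m-1}\cdot\frac{h^2}{24}=\frac{m^2h^{2m+1}}{48},
$$
which is at least $m|W|/240$ by~(\ref{length}).
\end{proof}

\section{Main results}

We begin with an inequality which takes closed repeats of all lengths into
account.

\begin{theorem}
For any word $w$ of length~$n$, with $\Lambda=\log(n+1)$,
$$
\sum_{r\in\CR(w)}\log\left(2+\frac{|r|}{\Lambda}\right)\le 24(n+1)\Lambda.
$$
\label{sum}
\end{theorem}

\begin{proof}
Define the {\it rank} of~$r$ as the least integer $s\ge 0$ such that
$|r|<4^{s+1}\Lambda$. A repeat of rank~$s$ contributes at most
$\log(2+4^{s+1})\le 2s+3$ to the sum. We call it {\it heavy} if $\mu(r)\ge s$ and
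{\it light} otherwise.

Since $\mu(r)\ge 1$, a heavy repeat contributes at most $5\mu(r)$. By
Proposition~\ref{twice} and~(\ref{column}),
$$
\sum_{r\in\CR(w)}\mu(r)\le 2\sum_{k=1}^n\sum_{t=1}^n\rho(k,t)\le 2n\Lambda.
$$
So the heavy repeats contribute at most $10n\Lambda$ in total.

Let $r$ be a light repeat of rank~$s$. Then $s\ge 1$, and so $|r|\ge d_s$, where
$d_s=\lceil 4^s\Lambda\rceil$. By Proposition~\ref{hit}, $r$ covers a point whose
first coordinate is a $d_s$-anchor. By Proposition~\ref{balance}, this point has
weight at least $2^{-\mu(r)}>2^{-s}$. By Lemma~\ref{few} there are at most
$(n+1)/4^s$ such anchors. So, by~(\ref{column}), all points whose first coordinate
is a $d_s$-anchor have total weight at most $(n+1)\Lambda/4^s$. As each point is
covered at most twice, the number of light repeats of rank~$s$ is at most
$$
2\cdot 2^s\cdot\frac{(n+1)\Lambda}{4^s}=\frac{2(n+1)\Lambda}{2^s}.
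$$
Therefore the light repeats contribute at most
$$
2(n+1)\Lambda\sum_{s\ge 1}\frac{2s+3}{2^s}=14(n+1)\Lambda.
$$
Adding the two contributions completes the proof.
\end{proof}

Together with Corollary~\ref{dense}, this determines the order of $\mcr(n,d)$.

\begin{theorem}
For all integers $n,d$ with $1\le d\le n/3$,
$$
\mcr(n,d)=\Theta\left(\frac{n\log n}{\log(2+d/\log n)}\right),
$$
where the implied constants are absolute. The lower bound is attained by binary
words.
\label{tight}
\end{theorem}

\begin{proof}
Theorem~\ref{sum} gives $|\CR_d(w)|\le 24(n+1)\Lambda/\log(2+d/\Lambda)$, which
implies the upper bound. For the lower bound put
$$
g=2+\frac{d}{\log n},\qquad h=\lceil 12g\rceil^2,\qquad
m=\left\lfloor\frac{\log n}{6\log h}\right\rfloor.
$$
Since $g\ge 2$, we have $\log h\le 2\log(13g)\le 10\log g$. Since $h\ge 16$, we
also have $h/\log h\ge\sqrt h\ge 12g$.

Case I. Let $m\ge 1$. Then
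$$
m\ge\frac{\log n}{12\log h}\ge\frac{\log n}{120\log g},\qquad
mh\ge\frac{h\log n}{12\log h}\ge g\log n\ge d.
$$
Take the word~$W$ of Corollary~\ref{dense}. Its aligned repeats have length at
least~$d$, and by~(\ref{length}) we have $2|W|\le 10mh^{2m+1}\le h^{6m}\le n$. Let
$w$ be the prefix of length~$n$ of $WWW\cdots$. It contains
$\lfloor n/|W|\rfloor\ge n/(2|W|)$ disjoint occurrences of~$W$. Hence
$|\CR_d(w)|\ge mn/480=\Omega(n\log n/\log g)$.

Case II. Let $m=0$. Then $\log n<6\log h\le 60\log g$, so it suffices to find
$\Omega(n)$ repeats. Take $w=0^k10^{n-k-1}$ with $k=\lfloor(n-1)/2\rfloor$. For
each $\ell$ with $d\le\ell\le k$ the triple $(k-\ell+1,k+2,\ell)$ is a closed
repeat. This gives $k-d+1\ge n/6$ repeats.
\end{proof}

The word~$W$ has long periodic factors, but the construction does not depend on
them.

\begin{corollary}
For sufficiently large $n$ and $d\le n^{1/12}$, the lower bound of
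Theorem~\ref{tight} is attained by square-free words over nine letters.
\label{sqfree}
\end{corollary}

\begin{proof}
For such $n$ and $d$ we have $h^6\le(13g)^{12}\le n$, so Case~I applies. By Thue's
theorem (see~\cite{Lot}) there is an infinite word~$\tau$ over three letters with
no nonempty factor of the form~$uu$. Consider $WWW\cdots$ as a sequence of row
words. In every row word replace the $p$-th letter~$a$ by the pair $(a,\tau[p])$,
for all~$p$. After the $k$-th row word insert the {\it separator} $\tau[k]$, for
all~$k$. The new word uses six pairs and three separators.

If a square in this word contains a separator, then its separators form a square
in~$\tau$. Otherwise it lies in one row word, and its second components form a
square in~$\tau$. So the word is square-free.

The two occurrences of an aligned repeat have the same offset in their row words,
so they remain equal. Their neighbouring letters remain different, and no new
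occurrence of the copy can appear. Thus aligned repeats remain closed. The image
of each occurrence of~$W$ has length at most $2|W|\le n$, so the prefix of
length~$n$ contains at least $n/(4|W|)$ of these images. Hence it has at least
$mn/960$ closed repeats of length at least~$d$.
\end{proof}

It remains to compute the long closed repeats without going through the short
ones. We use a RAM with words of $\Theta(\log n)$ bits and assume that the letters
are integers bounded by $n^{O(1)}$. In this model the suffix tree can be built in
$O(n)$ time~\cite{FFM}. After linear-time preprocessing of a rooted tree, the
lowest common ancestor $\lca(i,j)$ of two nodes can be found in constant
time~\cite{BF}. A node counts as its own ancestor and descendant.

Let $T$ be a rooted tree with $O(n)$ nodes whose leaves are numbered $1,\ldots,n$
in an arbitrary order. We call leaves $i<j$ {\it linked} if no leaf~$k$ with
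$i<k<j$ descends from $\lca(i,j)$. The next proof uses a variant of the standard
decomposition of a tree by subtree sizes.

\begin{lemma}
Given a set $A$ of leaves and an integer $h\ge 2$, all linked pairs $i<j$ with
$i\in A$ can be listed, each once, in time
$O\bigl((n+h|A|)(1+\log n/\log h)\bigr)$ and working space $O(n)$.
\label{linked}
\end{lemma}

\begin{proof}
A node has {\it level}~$e$ if the number of leaves descending from it lies in
$[h^e,h^{e+1})$. There are at most $1+\log n/\log h$ levels. So it suffices to
list, in time $O(n+h|A|)$, the required pairs whose lowest common ancestor has a
given level~$e$.

The nodes of level~$e$ induce a forest. Levels do not increase along downward
paths, so no leaf of~$T$ descends from the roots of two trees of this forest. Let
$K$ be one of these trees. Fewer than~$h$ of its nodes have no child in~$K$,
because these nodes have disjoint sets of at least $h^e$ leaves. Cut all edges
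going down from the nodes with two or more children in~$K$. This splits $K$ into
fewer than $2h$ downward paths. These paths form a tree in which the children of a
path hang from its lowest node.

For a leaf~$k$ descending from the root of~$K$, let $\pi(k)$ be its lowest
ancestor in~$K$. We say that $k$ is {\it attached} to the path containing
$\pi(k)$. The paths, the nodes $\pi(k)$ and the sorted lists of leaves are found
for all trees~$K$ of level~$e$ in $O(n)$ time, by a traversal of~$T$ and a bucket
sort.

We scan the leaves below the root of~$K$ in decreasing order of their numbers. For
each path~$P$ we keep a stack. To process a leaf~$i$ attached to~$P$, we pop the
top element~$k$ as long as $\pi(k)$ is an ancestor of $\pi(i)$, and then push~$i$.
This takes amortized constant time. From the top of a stack to its bottom, the
leaves~$k$ increase and the nodes $\pi(k)$ get strictly deeper. For $v\in P$, the
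least scanned leaf which is attached to~$P$ and descends from~$v$ is the first
element of the stack that descends from~$v$. Indeed, a leaf is popped only by a
smaller leaf attached at the same or a deeper node.

Before processing a leaf $i\in A$ we do the following. For each path~$P$ we find
the least scanned leaf $z(P)$ attached to a path strictly below~$P$, putting
$z(P)=\infty$ if there is none. These values are obtained from the tops of the
stacks in $O(h)$ time. For a node~$v$, let $\nxt(v)$ be the least leaf greater
than~$i$ that descends from~$v$, or~$\infty$. For $v\in P$ it is the minimum of
$z(P)$ and the first element of the stack of~$P$ that descends from~$v$, if there
is one.

Consider each path~$P$ containing an ancestor of~$i$, and let $y$ be the lowest
such ancestor in~$P$. Thus $y$ is $\pi(i)$ or the lowest node of~$P$. We read the
stack of~$P$ from the top while its elements are less than $z(P)$, and we stop
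after the first element~$k$ for which $\pi(k)$ descends from~$y$. If no such
element is read and $z(P)$ is finite, we also read $z(P)$. By the above description
of $\nxt$, the leaves read are exactly the finite values of $\nxt(v)$ for the
ancestors $v\in P$ of~$i$. For each leaf~$j$ read we output $(i,j)$ if
$\lca(i,j)\in P$.

If $j=\nxt(v)$ for an ancestor~$v$ of~$i$, then $\lca(i,j)$ descends from~$v$, so
$i$ and~$j$ are linked. Conversely, a linked pair satisfies $j=\nxt(\lca(i,j))$.
Hence each required pair is output exactly once, at the path containing its lowest
common ancestor.

For given $i$ and~$P$, every leaf~$k$ read, except possibly the last one, is a
stack element with $\pi(k)$ strictly above~$y$ and $k=\nxt(\pi(k))$. Then $i$ is
the greatest leaf less than~$k$ that descends from $\pi(k)$. So within a level each
leaf~$k$ is read in this way for at most one~$i$, which gives at most~$n$ such
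readings. The remaining work takes $O(h)$ time for each $i\in A$. The levels are
handled one after another in the same $O(n)$ space.
\end{proof}

\begin{theorem}
For a word $w$ of length~$n$ over an integer alphabet and $1\le d\le n$, the set
$\CR_d(w)$ can be listed in time $O\bigl(n\log n/\log(2+d/\log n)\bigr)$ and
working space $O(n)$.
\label{algo}
\end{theorem}

\begin{proof}
Let $T$ be the suffix tree formed by the words $w[k..n]\$$ for $1\le k\le n$, with
the leaves numbered by~$k$. The {\it string depth} of a node is the length of the
word it represents. By definition, $(i,j,\ell)\in\CR_d(w)$ if and only if $i<j$
are linked, $\ell\ge d$ is the string depth of $\lca(i,j)$, and
$w[i-1]\ne w[j-1]$.

We first compute the set~$A$ of $d$-anchors. If $k+d-1>n$, then $w[k..k+d-1]$
contains~$\$$, so $N(k,d)=1$ and $k\notin A$. We group the other positions by their
highest ancestor of string depth at least~$d$, and we split the groups according
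to the letter $w[k-1]$ by radix sort. The group and the subgroup of~$k$ have sizes
$N(k,d)$ and $N(k-1,d+1)$. So $A$ is found in $O(n)$ time.

Put $h=2+\lfloor d/\lceil\Lambda\rceil\rfloor$. By Lemma~\ref{few} we have
$h|A|\le 3n+1$. Using Lemma~\ref{linked}, we list the linked pairs $i<j$ with
$i\in A$. Using it again with the numbering reversed, we list those with $j\in A$,
and we discard the ones with $i\in A$. By Proposition~\ref{hit}, every repeat of
$\CR_d(w)$ corresponds to exactly one of the pairs obtained. Each pair is tested in
constant time. The total time is $O(n+n\log n/\log h)$, which is the stated bound.
\end{proof}

By Theorem~\ref{tight}, this time is optimal in the worst case for every
$d\le n/3$, already for binary words. For $d\ge n^{\varepsilon}$ it is linear.

\section{Conclusion}

We have found the order of the maximum number of closed repeats of length at
least~$d$ for all $d\le n/3$. This number is $o(n\log n)$ exactly when
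$d/\log n\to\infty$, and it is $O(n)$ exactly when $d=n^{\Omega(1)}$. The constants
in our upper and lower bounds are far apart, and we have not tried to optimize
them.

Corollary~\ref{sqfree} shows that for $d\le n^{1/12}$ the order of the maximum does
not change when squares are forbidden. For very large~$d$ our lower bound relies on
periodic factors, and the maximum for square-free words remains to be determined.
We also do not know whether $\CR_d(w)$ can be computed in time $O(n+|\CR_d(w)|)$
for every~$d$.

\end{document}
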